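\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\htop}{h_{\mathrm{top}}}

\title{A short proof of the uniqueness of the measure of maximal entropy
for the standard map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Obata's theorem that, for large parameters, the standard map has exactly one measure of maximal entropy, that this measure is Bernoulli, and that uniqueness and the Bernoulli property survive $C^2$-small perturbations. Like the original proof, ours ends with the criterion of Buzzi, Crovisier and Sarig. The quantitative stable manifold theory that was used to verify this criterion is replaced by one induction with the chain rule. The proof works for every parameter $k\geq 404$.
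\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One way to describe a chaotic system is to single out an invariant measure that carries all of its complexity. A classical test case for such a description is the standard family of area preserving diffeomorphisms of $\T^2=\R^2/\Z^2$,
\[
f_k(x,y)=(2x-y+k\sin(2\pi x),\,x).
\]

For large $k$, hyperbolic and elliptic behavior can coexist. Duarte \cite{duarte} found horseshoes with entropy of order $\log k$, and showed that elliptic islands accumulate on them for generic large $k$. Positivity of the entropy of the area for large $k$, conjectured by Sinai, is the subject of the recent preprints \cite{openai,slijepcevic}. None of these results is used below.

\subsection*{Measures of maximal entropy and main result}

An invariant probability measure $\mu$ of a diffeomorphism $g$ is a \textbf{measure of maximal entropy} (\textbf{m.m.e.}) when its entropy $h_\mu(g)$ equals the topological entropy $\htop(g)$. It is \textbf{Bernoulli} when $(g,\mu)$ is isomorphic to a Bernoulli shift. Every $C^\infty$-diffeomorphism of a closed manifold has an m.m.e., by a theorem of Newhouse \cite{newhouse}. We give a new proof of the main theorem of Obata \cite{obata}, with an explicit range of parameters.

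\begin{maintheorem}
\label{thm.main}
For every $k\geq 404$, the map $f_k$ has exactly one m.m.e., and it is Bernoulli. Moreover, $f_k$ has a neighborhood $\mathcal{U}_k$ in $\mathrm{Diff}^2(\T^2)$ such that every $g\in\mathcal{U}_k$ has at most one m.m.e., which is Bernoulli whenever it exists.
\end{maintheorem}

\subsection*{Comments and strategy of the proof}

We keep the outline of \cite{obata}. Buzzi, Crovisier and Sarig \cite{bcs} proved that homoclinically related ergodic m.m.e.'s coincide. An m.m.e.\ of $f_k$ has large Lyapunov exponents, so it suffices to show that measures with large exponents have long horizontal unstable curves and long vertical stable curves. This reduction is Obata's, and so is the deduction of the Bernoulli property from the criterion applied to powers of the map.

The main work is to produce the long curves. In \cite{obata}, the Pliss lemma gives a set of large measure with uniform contraction and expansion. On this set the stable manifold construction of Crovisier and Pujals \cite{cp} is carried out with explicit constants, which yields local manifolds of length $k^{-7}$. These are then grown, using several cone fields and two nested critical regions, along orbits that stay in the good set for many consecutive iterates.

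We need none of these steps. We start with a piece of unstable manifold, however small and curved, and stop at the first time $N$ at which the expansion along it, divided by $(20\sqrt{k})^N$, reaches a suitable constant. Rescale the parameter so that the $N$-th image has unit speed at its center. This divides second derivatives by the \emph{square} of the expansion, a gain of $400k$ per iterate, whereas the chain rule costs at most $367k$ per iterate. So the $N$-th image is already long and nearly straight. It is nearly horizontal because the last iterate expanded it, and only the first coordinate of $f_k$ can expand. We never need to know where the orbit is.

The ingredients of this argument have a history. The time $N$ is a hyperbolic time in the sense of \cite{pliss,abv}. Rescaling a curve until its first derivative dominates the higher ones is an idea of Yomdin \cite{yomdin}. Burguet \cite{burguetsrb,burguetmme} combined the two for $C^r$ surface diffeomorphisms with exponents above $\frac1r\log\|Dg\|$, and Lemma \ref{lem.key} below can be seen as an elementary case of that technique in which the curve is never subdivided. For general surface diffeomorphisms, unstable manifolds of uniform size were obtained by Luo and Yang \cite{luoyang} from Yomdin--Burguet reparametrizations, and by Ghezal \cite{ghezal} from \cite{cp} and the Pliss lemma.

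Apart from basic entropy theory, we quote the theorems of Oseledets and Pesin, Ruelle's inequality, Newhouse's existence theorem and the criterion of \cite{bcs}. All of them are also used in \cite{obata}. The lower bound on the entropy, taken there from Duarte's horseshoes, is proved here directly.

\subsection*{Remarks}

We obtain homoclinic relations for exponents above $\frac12\log k+\log 20$ (Theorem \ref{thm.hom}), compared with $\frac{599}{600}\log k$ in \cite{obata}. The number $404$ has not been optimized.

Burguet \cite{burguetmme} has shown that a $C^2$ surface diffeomorphism $g$ has an m.m.e.\ as soon as $\htop(g)>\frac12\lim_n\frac1n\log\|Dg^n\|$. By \eqref{eq.bounds} and Corollary \ref{cor.entropy}, this applies to every $g\in\mathcal{U}_k$, so the measure in Theorem \ref{thm.main} in fact always exists. We do not use this.

\subsection*{Organization of the paper}

Section \ref{sec.prel} contains the quoted results, the definition of $\mathcal{U}_k$ and the entropy bound. We construct the long curves in Section \ref{sec.manifolds}, intersect them in Section \ref{sec.hom}, and conclude in Section \ref{sec.proof}.

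\section{Preliminaries}
\label{sec.prel}

Throughout, $\R^2$ carries the \emph{maximum norm} $\|(w_1,w_2)\|=\max\{|w_1|,|w_2|\}$. Distances, Lipschitz constants, and norms of linear and bilinear maps all refer to it. We write $\|Dg\|$ and $\|D^2g\|$ for suprema over $\T^2$. A diffeomorphism of $\T^2$ and a fixed lift of it to $\R^2$ are both denoted by $g=(g_1,g_2)$.

\subsection{Hyperbolic measures and m.m.e.}

Let $g\in\mathrm{Diff}^2(\T^2)$. An ergodic measure $\mu$ is of \textbf{saddle type} if its Lyapunov exponents satisfy $\lambda^-(\mu)<0<\lambda^+(\mu)$. Ruelle's inequality \cite{ruelleineq}, applied to $g$ and $g^{-1}$, says that an ergodic measure of positive entropy is of saddle type and satisfies
\begin{equation}
\label{eq.ruelle}
\min\{\lambda^+(\mu),-\lambda^-(\mu)\}\geq h_\mu(g).
\end{equation}
The \textbf{unstable} and \textbf{stable Pesin manifolds} of a point $p$ are
\[
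W^\pm(p)=\Big\{q\in\T^2:\ \limsup_{n\to+\infty}\tfrac1n\log d(g^{\mp n}(p),g^{\mp n}(q))<0\Big\}.
\]
They satisfy $g(W^\pm(p))=W^\pm(g(p))$, and they do not change if $g$ is replaced by a positive power. We use the theorems of Oseledets and Pesin in the following qualitative form, which gives no estimate on the function $r$.

\begin{theorem}[\cite{pesin,ruelle,pughshub}]
\label{thm.pesin}
Let $\mu$ be ergodic and of saddle type. There are an invariant measurable set $\mathcal{R}$ with $\mu(\mathcal{R})=1$, a measurable line field $E^+$ on $\mathcal{R}$ and a measurable function $r:\mathcal{R}\to(0,1]$ such that, for every $p\in\mathcal{R}$:
\begin{enumerate}
\item $\frac1n\log\|Dg^n(p)|_{E^+_p}\|\to\lambda^+(\mu)$ as $n\to+\infty$;
\item $W^+(p)$ and $W^-(p)$ are injectively immersed $C^1$-curves;
\item $W^+(p)$ contains a $C^1$-arc $\gamma:[-r(p),r(p)]\to\T^2$ such that $\gamma(0)=p$, $\gamma'(0)$ is a unit vector of $E^+_p$, and $\Lip(\gamma')\leq 1/r(p)$.
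\end{enumerate}
\end{theorem}

\begin{definition}
For ergodic measures $\mu,\nu$ of saddle type, write $\mu\preceq\nu$ if there are measurable sets $A,B$ with $\mu(A)>0$ and $\nu(B)>0$ such that $W^+(p)$ and $W^-(q)$ have a point of transverse intersection for all $(p,q)\in A\times B$. The measures are \textbf{homoclinically related} if $\mu\preceq\nu$ and $\nu\preceq\mu$.
\end{definition}

\begin{theorem}[Corollary 3.3 in \cite{bcs}]
\label{thm.bcs}
Let $\mu$ be an ergodic m.m.e.\ of saddle type for a $C^2$-diffeomorphism $g$ of a closed surface.
\begin{enumerate}
\item No other ergodic m.m.e.\ of saddle type is homoclinically related to $\mu$.
\item For some $l\geq1$ we have $\mu=\frac1l(\mu_1+\dots+\mu_l)$, where the $\mu_j$ are mutually singular probability measures, cyclically permuted by $g$, and each $(g^l,\mu_j)$ is Bernoulli.
\end{enumerate}
\end{theorem}

\subsection{Horizontal graphs and entropy near the standard map}

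From now on we fix $k\geq404$ and put $L=20\sqrt{k}$. Since $(k-2)^2-400k=k(k-404)+4$, we have
\begin{equation}
\label{eq.threshold}
k-2>L.
\end{equation}
Let $\I(x,y)=(y,x)$, and define the $C^2$-open sets
\begin{align*}
\mathcal{V}_k&=\{g\in\mathrm{Diff}^2(\T^2):\ \|Dg-Df_k\|<1 \text{ and } \|D^2g\|<40k\},\\
\mathcal{U}_k&=\{g\in\mathcal{V}_k:\ \I\circ g^{-1}\circ\I\in\mathcal{V}_k\}.
\end{align*}
Both contain $f_k$, because $\|D^2f_k\|=4\pi^2k<40k$ and $\I\circ f_k^{-1}\circ\I=f_k$. From
\begin{equation}
\label{eq.derivative}
Df_k(x,y)w=\big((2+2\pi k\cos(2\pi x))w_1-w_2,\ w_1\big)
\end{equation}
we get, for every $g\in\mathcal{V}_k$, every point $p$ and every vector $w$,
\begin{equation}
\label{eq.bounds}
\|Dg\|<7k,\qquad \|D^2g\|<40k,\qquad |Dg_2(p)w|\leq2\|w\|.
\end{equation}

A \textbf{horizontal graph} is a set $\{(x,\varphi(x)):x\in J\}\subset\R^2$, where $J$ is a compact interval and $\varphi$ is $C^1$ with $|\varphi'|\leq\frac12$. Its \textbf{width} is the length of $J$. It is \textbf{long} if its width is at least $2$, and \textbf{basic} if $J=[m-\frac16,m+\frac16]$ for some $m\in\Z$. Every long graph contains a basic one.

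\begin{lemma}
\label{lem.graph}
If $g\in\mathcal{V}_k$ and $\Gamma$ is a basic graph, then $g(\Gamma)$ is a horizontal graph of width at least $k$. In particular, the image of a long horizontal graph contains a long horizontal graph.
\end{lemma}

\begin{proof}
Write $g(x,\varphi(x))=(u(x),v(x))$. On $J$ we have $\cos(2\pi x)\geq\frac12$, so \eqref{eq.derivative} gives $u'\geq(2+\pi k-\frac12)-1>3k$. Also $|v'|\leq2$ by \eqref{eq.bounds}, and $J$ has length $\frac13$.
\end{proof}

\begin{corollary}
\label{cor.entropy}
Every $g\in\mathcal{V}_k$ satisfies $\htop(g)\geq\log(k-2)$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem.graph}, the image of a basic graph contains at least $k-2$ basic graphs, at mutual distances at least $\frac23$. Starting from a fixed basic graph $\Gamma_0$, we thus have at least $(k-2)^n$ chains $\Gamma_0,\dots,\Gamma_n$ of basic graphs with $\Gamma_{j+1}\subset g(\Gamma_j)$. For each chain choose a point of $g^{-n}(\Gamma_n)$. If two chains first differ at index $j+1$, their points $z,z'$ satisfy
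\[
\tfrac{2}{21k}\leq\|g^j(z)-g^j(z')\|\leq\tfrac13,
\]
because $\|Dg\|<7k$ and $\Gamma_j$ has diameter $\frac13$. Distances at most $\frac13$ are preserved by the projection to $\T^2$. So for every $n$ there is an $(n,\frac{2}{21k})$-separated subset of $\T^2$ with at least $(k-2)^n$ points.
\end{proof}

\section{Invariant manifolds of measures with large exponents}
\label{sec.manifolds}

We say that $W^\pm(p)$ \textbf{contains} a curve of $\R^2$ if the projection of that curve to $\T^2$ is an arc of $W^\pm(p)$. This section proves the following statement.

\begin{proposition}
\label{prop.long}
Let $g\in\mathcal{V}_k$, and let $\mu$ be an ergodic measure of saddle type with $\lambda^+(\mu)>\log L$. Then $W^+(p)$ contains a long horizontal graph for $\mu$-almost every $p$.
\end{proposition}

It rests on a lemma about finitely many iterates of a single curve.

\begin{lemma}
\label{lem.key}
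Let $g\in\mathcal{V}_k$, let $\sigma_0:[-2,2]\to\R^2$ be $C^1$, and put $\sigma_n=g^n\circ\sigma_0$. Suppose that for some $N\geq1$,
\[
\Lip(\sigma_0')\leq\tfrac14L^{-2N},\qquad
\|\sigma_n'(0)\|\leq L^{n-N}\ \text{ for }0\leq n<N,\qquad
\|\sigma_N'(0)\|=1.
\]
Then $\sigma_N$ parametrizes a long horizontal graph.
\end{lemma}

\begin{proof}
Put $a_n=L^{n-N}$. We show by induction that
\begin{equation}
\label{eq.induction}
\Lip(\sigma_n')\leq\tfrac14a_n^2\qquad\text{for }0\leq n\leq N.
\end{equation}
For $n=0$ this is assumed. If it holds for some $n<N$, then, as $a_n\leq1$,
\begin{equation}
\label{eq.speed}
\sup\|\sigma_n'\|\leq a_n+2\cdot\tfrac14a_n^2\leq\tfrac32a_n.
\end{equation}
Since $\sigma_{n+1}'=Dg(\sigma_n)\sigma_n'$ and $L^2=400k$, the bounds \eqref{eq.bounds} give
\[
\Lip(\sigma_{n+1}')\leq\|Dg\|\Lip(\sigma_n')+\|D^2g\|\sup\|\sigma_n'\|^2
\leq\tfrac14(7k+360k)\,a_n^2\leq\tfrac14a_{n+1}^2.
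\]
This proves \eqref{eq.induction}.

Now write $\sigma_N=(u,v)$. As $v=g_2\circ\sigma_{N-1}$, we get $|v'|\leq 3/L\leq\frac14$ from \eqref{eq.bounds} and \eqref{eq.speed}. The equality $\|\sigma_N'(0)\|=1$ therefore forces $|u'(0)|=1$. By \eqref{eq.induction} we have $\Lip(u')\leq\frac14$, so $|u'|\geq\frac12$ on $[-2,2]$. Hence $\sigma_N$ parametrizes a graph of slope at most $\frac12$ over an interval of length at least $2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.long}]
Take $p\in\mathcal{R}$, with $r=r(p)$ and $\gamma$ as in Theorem \ref{thm.pesin}, and lift $\gamma$ to $\R^2$. Put $d_n=\|Dg^n(p)|_{E^+_p}\|$. Then $d_0=1$, and $d_nL^{-n}\to+\infty$ because $\lambda^+(\mu)>\log L$. Let $N=N(p)\geq1$ be the first time at which
\[
d_NL^{-N}\geq 2/r.
\]
Since $2/d_N\leq r$, the curve $\sigma_0(t)=\gamma(t/d_N)$ is defined on $[-2,2]$, and
\[
\Lip(\sigma_0')\leq\frac{1}{r\,d_N^2}\leq\frac r4L^{-2N}\leq\frac14L^{-2N}.
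\]
Moreover $\|(g^n\circ\sigma_0)'(0)\|=d_n/d_N$. This equals $1$ for $n=N$, and is at most $L^{n-N}$ for $n<N$ by the minimality of $N$. By Lemma \ref{lem.key}, $W^+(g^N(p))$ contains a long horizontal graph. By Lemma \ref{lem.graph}, so does $W^+(g^n(p))$ for every $n\geq N$.

The function $N$ is measurable and finite on $\mathcal{R}$, and we have shown that the conclusion holds at every point of $g^n(\{N\leq n\})$, for every $n$. This set has measure $\mu(\{N\leq n\})$, which tends to $1$.
\end{proof}

\section{Homoclinic relation between measures with large exponents}
\label{sec.hom}

\begin{theorem}
\label{thm.hom}
Let $g\in\mathcal{U}_k$, and let $\mu,\nu$ be ergodic measures of saddle type with $\lambda^+(\mu)>\log L$ and $-\lambda^-(\nu)>\log L$. Then there are sets $A,B$ with $\mu(A)=\nu(B)=1$ such that $W^+(p)$ and $W^-(q)$ have a point of transverse intersection for all $(p,q)\in A\times B$.
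\end{theorem}

\begin{proof}
The measure $\I_*\nu$ is ergodic for $\I\circ g^{-1}\circ\I\in\mathcal{V}_k$. Its positive exponent is $-\lambda^-(\nu)$, and the unstable manifold of $\I(q)$ for this map is $\I(W^-(q))$. Apply Proposition \ref{prop.long} to $\mu$ and to $\I_*\nu$. For $\mu$-almost every $p$ and $\nu$-almost every $q$, we find that $W^+(p)$ and $W^-(q)$ contain, respectively, curves
\[
\{(x,\varphi(x)):|x-a|\leq1\}\quad\text{and}\quad\{(\psi(y),y):|y-b|\leq1\},
\qquad\text{with } |\varphi'|,|\psi'|\leq\tfrac12.
\]
After translating the second curve by a vector of $\Z^2$, we have $|\varphi(a)-b|\leq\frac12$ and $|\psi(b)-a|\leq\frac12$. Then $\varphi$ maps $[a-1,a+1]$ into $[b-1,b+1]$, and $\psi$ maps $[b-1,b+1]$ into $[a-1,a+1]$. So $\psi\circ\varphi$ has a fixed point $x$, and the two curves meet at $(x,\varphi(x))$. Their tangent vectors $(1,\varphi')$ and $(\psi',1)$ are linearly independent.
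\end{proof}

\section{Proof of Theorem \ref{thm.main}}
\label{sec.proof}

The map $f_k$ belongs to $\mathcal{U}_k$ and has an m.m.e.\ by \cite{newhouse}. It therefore suffices to take any $g\in\mathcal{U}_k$ that has an m.m.e., and to show that this measure is unique and Bernoulli.

\subsection*{Uniqueness}

By Corollary \ref{cor.entropy} and \eqref{eq.threshold}, $\htop(g)>\log L$. By \eqref{eq.ruelle}, every ergodic m.m.e.\ is of saddle type, with both exponents larger than $\log L$ in absolute value. Any two of them are homoclinically related by Theorem \ref{thm.hom}, hence equal by item 1 of Theorem \ref{thm.bcs}. Almost every ergodic component of an m.m.e.\ is an m.m.e., so $g$ has a single m.m.e.\ $\mu$, and $\mu$ is ergodic.

\subsection*{The Bernoulli property}

Write $\mu=\frac1l(\mu_1+\dots+\mu_l)$ as in item 2 of Theorem \ref{thm.bcs}. The systems $(g^l,\mu_j)$ are ergodic and isomorphic to one another, so each has entropy $h_\mu(g^l)=\htop(g^l)>0$. Thus the $\mu_j$ are ergodic m.m.e.'s of saddle type for $g^l$.

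The sets $A,B$ given by Theorem \ref{thm.hom} for $\nu=\mu$ have full measure for every $\mu_j$. Since $g$ and $g^l$ have the same Pesin manifolds, the $\mu_j$ are homoclinically related for $g^l$. By item 1 of Theorem \ref{thm.bcs}, applied to $g^l$, they are all equal. They are also mutually singular, so $l=1$ and $(g,\mu)$ is Bernoulli. \qed

\end{document}
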